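\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
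\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\rD}{\mathrm D}
\newcommand{\rr}{\mathrm r}

\begin{document}

\title{Asymptotic completeness for two-body\\ Dirac-Coulomb Hamiltonians in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two Dirac particles in $\R^d$, $d\geq2$, interacting through the Coulomb potential, without any projection onto positive energies. We determine the long time behavior of all states at every nonzero total momentum. The masses, the coupling constant and the self-adjoint realization are arbitrary.

There is no singular continuous spectrum, and there are exactly two kinds of scattering channels. In the first the particles separate and follow the Dollard dynamics. In the second they stay at a finite distance, while their momenta grow linearly in time. We give an explicit asymptotic dynamics for this runaway channel, construct the wave operators of both kinds and prove that together they are complete.
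\end{abstract}

\tableofcontents

\section{Introduction}

This paper is devoted to the scattering theory of the {\em two-body Dirac-Coulomb Hamiltonian}
\begin{equation}\label{full}
(-\i\alpha\cdot\nabla_{x_1}+m_1\beta)\otimes1+1\otimes(-\i\alpha\cdot\nabla_{x_2}+m_2\beta)+\frac{\kappa}{|x_1-x_2|}.
\end{equation}
Here $x_1,x_2\in\R^d$, $d\geq2$, $m_1,m_2\geq0$, and $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian involutions on a finite dimensional space $\cK$. We assume that $\kappa>0$. The case $\kappa<0$ is obtained by multiplying \eqref{full} by $-1$ and changing the signs of $\alpha,\beta$.

For $d=3$ the operator \eqref{full} is the basic two-particle Hamiltonian of relativistic quantum chemistry. For $d=2$ and $m_1=m_2=0$ it is a model of two electrons in graphene. We would like to know what its time evolution does.

The total momentum $P$ is conserved. We fix $P\neq0$ and choose the axes so that $P=(0,\dots,0,p)$ with $p>0$. Write $x=x_1-x_2=(y,z)\in\R^{d-1}\times\R$ and $D=-\i\nabla_x$. Then \eqref{full} becomes
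\begin{equation}\label{fiber}
\begin{gathered}
H_0(D)+\frac\kappa{|x|},\\
H_0(\xi):=\big(\alpha\cdot(\tfrac P2+\xi)+m_1\beta\big)\otimes1+1\otimes\big(\alpha\cdot(\tfrac P2-\xi)+m_2\beta\big).
\end{gathered}
\end{equation}
By a {\em realization} of \eqref{fiber} we mean any self-adjoint extension $H$, in $\cH:=L^2(\R^d,\cK\otimes\cK)$, of its restriction to $C_{\rm c}^\infty(\R^d\backslash\{0\})$. Realizations exist for all $\kappa$, see Subsection \ref{sym}.

The operator \eqref{fiber} is not elliptic. If one particle has positive and the other negative energy, then for large $\xi$ the two kinetic energies almost cancel, and their sum is close to $\pm P\cdot\xi/|\xi|$. Thus conservation of energy does not bound the momenta. The repulsion pushes the first particle forward and the second backward, but the velocity of the second is opposite to its momentum. Hence both can move in the same direction and keep accelerating one another forever. We call this a {\em runaway}.

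We prove that runaways form one additional scattering channel and that there is no other. In Section \ref{dyn} we define two explicit families of unitary operators. The first is the {\em Dollard dynamics} $U_\rD(t)$ on $\cH$. The second is the {\em runaway dynamics} $U_\rr(t)$ on
\[
\cH_\rr:=L^2(\R^d,\cV)\subset\cH,\qquad\cV:=\Ker(\alpha_d-1)\otimes\Ker(\alpha_d-1).
\]
We denote by $\cH_{\rm p}$ the closed span of eigenvectors of $H$, and we introduce the set of {\em thresholds}
\[
\cT:=\big\{E\in\R\ |\ E^2-p^2\in\{0,\,(m_1-m_2)^2,\,(m_1+m_2)^2\}\big\}.
\]

\begin{theorem}\label{main}
Let $d\geq2$, $m_1,m_2\geq0$, $\kappa>0$, $p>0$, and let $H$ be a realization of \eqref{fiber}.
\begin{enumerate}
\item $H$ has no singular continuous spectrum. Each compact subset of $\R\backslash\cT$ contains finitely many eigenvalues of $H$, counted with multiplicity.
\item The wave operators
\[
\Omega_\rD^\pm:=\slim_{t\to\pm\infty}\e^{\i tH}U_\rD(t),\qquad\Omega_\rr^\pm:=\slim_{t\to\pm\infty}\e^{\i tH}U_\rr(t)
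\]
exist on $\cH$ and $\cH_\rr$, respectively. They are isometric and satisfy
\[
H\Omega_\rD^\pm=\Omega_\rD^\pm H_0(D),\qquad H\Omega_\rr^\pm=\Omega_\rr^\pm\Big(p+\frac\kappa{|z|}\Big).
\]
\item They are asymptotically complete:
\[
\cH=\cH_{\rm p}\oplus\Ran\Omega_\rD^\pm\oplus\Ran\Omega_\rr^\pm.
\]
\end{enumerate}
\end{theorem}

The following statements are read off from Theorem \ref{main} and the formulas for $U_\rD$, $U_\rr$.

\begin{corollary}
\begin{enumerate}
\item $\Ran\Omega_\rD^\pm$ consists precisely of the states which leave every bounded set of $x$ as $t\to\pm\infty$. The Dollard wave operators are complete at energies below $p$. They are incomplete on every interval above $p$.
\item For every bounded continuous $f$ we have, strongly as $t\to\pm\infty$,
\[
\e^{\i tH}f(x)\e^{-\i tH}\Omega_\rr^\pm\to\Omega_\rr^\pm f(0,z),\qquad
\e^{\i tH}f\Big(\frac Dt\Big)\e^{-\i tH}\Omega_\rr^\pm\to\Omega_\rr^\pm f\Big(0,\frac{\kappa z}{|z|^3}\Big).
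\]
\end{enumerate}
\end{corollary}

Thus a pair of energy $E$ which is not bound and does not separate has only one possible fate. It aligns with $P$, its size tends to $\kappa/(E-p)$, and both velocities tend to the speed of light in the direction of $P$. The momenta grow like $(E-p)^2|t|/\kappa$.

Let us describe earlier work. The scattering theory of one Dirac particle in a Coulomb field is classical \cite{DV,TE}. Derezi\'nski and Ruba \cite{DR} described the realizations and the stationary scattering theory of the massless radial operator, which arises in every dimension. They mention the two-body operator as a related topic, and this was our starting point.

Much less is known for two particles. The difficulties caused by states with opposite signs of energy were noticed by Brown and Ravenhall \cite{BR}. Derezi\'nski \cite{De} pointed out that even basic mathematical questions about such operators were open. Self-adjointness and spectra were considered in \cite{OKY}. Deckert and Oelker \cite{DO} found a gap in the self-adjointness proof given there and constructed a distinguished extension for $d=3$ and $|\kappa|<2/\pi$. In the absence of external fields, Theorem \ref{main} applies to all fibers of their extension with $P\neq0$. In the physics literature on graphene, the two-body problem is studied mostly for $P=0$, where generalized eigenfunctions are singular on the circle on which the potential equals the energy \cite{SSG,LMT}. Resonances for $P\neq0$ are discussed in \cite{Gaul}. The classical runaway of a positive and a negative mass goes back to Bondi \cite{Bo}. We know of no earlier completeness theorem for \eqref{full}.

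Mathematically, the closest results concern Schr\"odinger operators with potentials homogeneous of degree zero. They are due to Herbst and Skibsted \cite{HS1,HS2} and to Hassell, Melrose and Vasy \cite{HMV}. Indeed, $P\cdot\xi/|\xi|$ is such a potential in momentum space. Two ideas come from these works: stable classical channels are described by Hamilton-Jacobi phases and harmonic oscillators, and unstable ones are emptied by the uncertainty principle. We give direct proofs of both facts in our setting. They rest on a single estimate, Lemma \ref{loc}. We also use the methods of Mourre \cite{Mo} and Enss \cite{En}, the minimal velocity estimate of \cite{HSS}, and propagation observables as in \cite{DG}.

The paper is arranged as follows. Section \ref{dyn} defines the asymptotic dynamics. In Section \ref{origin} we show that at bounded energy the singularity at $x=0$ has only a compact effect, whatever the realization. In Section \ref{red} we replace $H$ by four bounded pseudodifferential operators. Sections \ref{esc}--\ref{run} contain their scattering theory and end with the proof of Theorem \ref{main}. Two appendices state the standard results that we use.

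\subsection{Notation}

The scalar product $(\cdot|\cdot)$ is linear in the second argument. We write $\hat\xi=\xi/|\xi|$ and $\langle x\rangle=\sqrt{1+|x|^2}$. We fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. The relation $B\equiv B'$ means that $B-B'$ is compact. The Poisson bracket is $\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b$.

$S^{k,l}$ is the class of symbols of order $k$ in $x$ and $l$ in $\xi$, and $\Psi^{k,l}$ is the corresponding class of operators, see Appendix \ref{pdo}. The Weyl quantization of $a$ is $\Op(a)$ and its left quantization is $a(x,D)$. For $t\geq1$ we set $a^t:=\Op(a(x,\xi/t))$.

\section{Asymptotic dynamics}\label{dyn}

\subsection{Dollard dynamics}

Let $q_1=\frac P2+\xi$, $q_2=\frac P2-\xi$ and $E_j=\sqrt{|q_j|^2+m_j^2}$. For $\sigma=(\sigma_1,\sigma_2)\in\{+,-\}^2$ put
\[
\omega_\sigma:=\sigma_1E_1+\sigma_2E_2,\qquad\Pi_\sigma:=\bigotimes_{j=1}^2\frac12\Big(1+\sigma_j\frac{\alpha\cdot q_j+m_j\beta}{E_j}\Big).
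\]
Then $H_0=\sum_\sigma\omega_\sigma\Pi_\sigma$. For large $|\xi|$ we have
\begin{equation}\label{exp}
\omega_{+-}=-\omega_{-+}\in\omega_\infty+\frac\delta{|\xi|}+S^{0,-2},\qquad\omega_\infty(\xi):=P\cdot\hat\xi,\qquad\delta:=\frac{m_1^2-m_2^2}2.
\end{equation}

\begin{lemma}\label{grad}
Let $\Delta\subset\R\backslash\cT$ be compact. On $\omega_\sigma^{-1}(\Delta)$ the function $\omega_\sigma$ is smooth and $|\nabla\omega_\sigma|\geq c\langle\xi\rangle^{-1}$ with $c>0$.
\end{lemma}
\begin{proof}
If $E_1E_2=0$, then all $\omega_\sigma$ belong to $\cT$. At a critical point the two velocities $\sigma_jq_j/E_j$ have a common value $v$. Then $P=v\omega_\sigma$ and $E_j\sqrt{1-|v|^2}=m_j$, so $\omega_\sigma^2-p^2=(\sigma_1m_1+\sigma_2m_2)^2$. This settles bounded $\xi$. The set $\omega_\sigma^{-1}(\Delta)$ can be unbounded only if $\sigma_1\neq\sigma_2$. In that case \eqref{exp} gives $|\xi|^2|\nabla\omega_\sigma|^2=p^2-\omega_\sigma^2+O(|\xi|^{-1})$.
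\end{proof}

By analyticity, the sets $\omega_\sigma^{-1}(\cT)$ have measure zero. For $|t|\geq1$ we define
\begin{equation}\label{UD}
U_\rD(t):=\sum_\sigma\Pi_\sigma(D)\exp\Big(-\i t\omega_\sigma(D)-\i\frac{\kappa\sgn(t)\ln|t|}{|\nabla\omega_\sigma(D)|}\Big).
\end{equation}

\subsection{Runaway dynamics}

We introduce three functions of $z\neq0$:
\[
k:=\frac{p|z|}\kappa,\qquad\mu:=\frac{pz^4}{\kappa^2},\qquad\nu:=\RE\Big(\frac12-\sqrt{\frac14-k}\Big)\in\Big]0,\frac12\Big].
\]
We call $z$ {\em exceptional} if $k=\frac14$ or $\nu\in\{\frac14,\frac16,\frac18,\dots\}$. Exceptional points accumulate only at zero. Let $n=n(z)\geq4$ be the least even integer with $n\nu>1$.

\begin{lemma}\label{phase}
On the set of nonexceptional $z>0$ there are unique smooth functions $s_j$ such that
\[
s(y,z):=-p-\frac\kappa z+\frac\nu{2\mu}|y|^2+\sum_{2\leq j<n/2}s_j(z)|y|^{2j}
\]
satisfies
\begin{equation}\label{HJ}
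\varrho:=s+\frac\kappa{|x|}+\omega_\infty(\nabla s)=-\frac{(k-\frac14)_+}{2\mu}|y|^2+O(|y|^n),\qquad y\to0.
\end{equation}
\end{lemma}
\begin{proof}
We expand $\varrho$ in powers of $|y|^2$, using $\omega_\infty(\nabla s)=p(1+|\nabla_ys|^2/(\partial_zs)^2)^{-1/2}$. The constant term vanishes, and the coefficient of $|y|^2$ is $(\nu-\nu^2-k)/(2\mu)$. For $j\geq2$ the coefficient of $|y|^{2j}$ is $(1-2j\nu)s_j$ plus a function of the preceding coefficients and their derivatives.
\end{proof}

The sum over $j$ is empty if $k>\frac3{16}$. We extend $s$ to an even function of $z$. Let $L$ be the operator which commutes with $z$ and acts in $y$ by
\[
L:=0\quad\text{if }k<\tfrac14,\qquad L:=\frac\mu2|D_y|^2+\frac{k-\frac14}{2\mu}|y|^2\quad\text{if }k>\tfrac14.
\]
For $|t|\geq1$ and $\varphi\in\cH_\rr$ we define
\begin{equation}\label{Ur}
(U_\rr(t)\varphi)(y,z):=\e^{\i ts(y,z)}\,|t|^{\frac{(d-1)\nu}2-\frac{\i\delta z|z|}\kappa}\,\big(|t|^{\i\sgn(t)L}\varphi\big)(|t|^\nu y,z).
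\end{equation}

\subsection{Symmetries}\label{sym}

Let $T(\xi):=\alpha\cdot\xi\otimes1-1\otimes\alpha\cdot\xi$. The operator \eqref{fiber} is a bounded symmetric perturbation of
\[
K:=T(D)+\frac\kappa{|x|}.
\]
Every nontrivial product of distinct $\alpha_j$ is traceless. For odd products this follows by conjugating with $\beta$. Comparing characters, we find an antiunitary $C$ on $\cK$ with $C\alpha_j=-\alpha_jC$. Since $C\otimes C$ commutes with $K$, the deficiency indices are equal and realizations exist.

The map $f\mapsto\overline{f(y,-z)}$ transforms \eqref{fiber} into an operator of the same form, with new Clifford matrices. It reverses the sign of $t$ in $\e^{-\i tH}$, \eqref{UD} and \eqref{Ur}. Hence it is enough to prove Theorem \ref{main} for $t\to+\infty$.

\section{The operator near the collision point}\label{origin}

Let $H^{\max}$ be the adjoint of \eqref{fiber} defined on $C_{\rm c}^\infty(\R^d\backslash\{0\})$. Every realization is a restriction of $H^{\max}$.

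\begin{lemma}\label{hardy}
There exist $\epsilon,C>0$ such that $\||x|^{-\epsilon}u\|\leq C(\|H^{\max}u\|+\|u\|)$ on $\Dom H^{\max}$.
\end{lemma}
\begin{proof}
The eigenvalues of $T(\xi)$ are $0$ and $\pm2|\xi|$. Let $\Pi(\xi)$ be the projection onto its kernel and let $G(\xi):=T(\xi)/(4|\xi|^2)$. Then $\Pi T=0$ and $GT=1-\Pi$. The convolution kernels $\check\Pi,\check G$ of $\Pi(D),G(D)$ are smooth away from $0$ and homogeneous of degrees $-d$ and $1-d$. Let $B$ have the kernel
\[
\Big(1-\vartheta\Big(\frac{4|x-x'|}{|x|}\Big)\Big)\Big(\frac{|x|}\kappa\check\Pi(x-x')+\check G(x-x')\Big).
\]
A decomposition into dyadic annuli shows that $|x|^{-1}B$ is bounded on $L^2$. The kernel of $BK$ is the sum of the delta function, the cutoff times $\big(\frac{|x|}{|x'|}-1\big)\check\Pi+\frac\kappa{|x'|}\check G$, and terms with a derivative of the cutoff. Hence $BK=1-Q$ on distributions on $\R^d\backslash\{0\}$. The kernel of $Q$ is homogeneous of degree $-d$, supported in $|x-x'|\leq|x|/2$ and bounded by $C|x|^{-1}|x-x'|^{1-d}$.

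Let $u\in\Dom H^{\max}$ have bounded support. Its Mellin transform $\tilde u(w):=\int_0^\infty r^{\frac d2-w-1}u(r\,\cdot)\D r$, valued in $L^2(\mathbb S^{d-1})$, belongs to the Hardy space of $\{\RE w<0\}$. It satisfies
\[
(1-Q(w))\tilde u(w)=\widetilde{BKu}(w),
\]
and the right hand side belongs to the Hardy space of $\{\RE w<1\}$. Here $Q(w)$ is an entire family of compact operators, which tends to zero as $|\IM w|\to\infty$ in vertical strips. This is clear for smooth kernels, and these approximate the kernel of $Q$ in the Schur norm.

By the analytic Fredholm theorem, $(1-Q(w))^{-1}$ has finitely many poles in $|\RE w|\leq1$. Choose $\epsilon\in]0,1[$ so that none lies in $0<\RE w\leq\epsilon$. The continuation of $\tilde u$ has no pole on $\RE w=0$, because it is square integrable there. By the Paley-Wiener theorem, $|x|^{-\epsilon}u\in L^2$. A cutoff at infinity and the closed graph theorem finish the proof.
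\end{proof}

Fix $E_0>0$. By Lemma \ref{hardy} we can choose $r_0>0$ so small that
\begin{equation}\label{r0}
\frac\kappa{5r_0}>E_0+p,\qquad\|H^{\max}u\|\geq2E_0\|u\|\quad\text{if }\supp u\subset\{|x|\leq4r_0\}.
\end{equation}
Let $V$ be a smooth, radial, nonincreasing function equal to $\kappa/|x|$ for $|x|\geq r_0$. We put $\theta(x):=\vartheta(|x|/2r_0)$.

\begin{proposition}\label{gH}
If $g\in C_{\rm c}^\infty(]-E_0,E_0[)$, then $g(H)\equiv\Op\big(g(H_0+V)\big)$.
\end{proposition}
\begin{proof}
Let $\theta_1$ vanish near $\{|x|\leq r_0\}$ and equal $1$ for $|x|\geq2r_0$. Let $\theta_2$ vanish for $|x|\leq r_0$ and equal $1$ near $\supp\theta_1$. For $w\notin\R$ put $b:=\theta_1(H_0+V-w)^{-1}$. For large $\xi$ we have $b=\theta_1\sum\Pi_\sigma(\omega_\sigma+V-w)^{-1}$, so $b\in S^{0,0}$. Since $b(x,D)H_0(D)=(bH_0)(x,D)$, we get
\[
b(x,D)(H_0(D)+V-w)\in\theta_1+\Psi^{-1,-1}.
\]
We multiply this from the right by $\theta_2(H-w)^{-1}$ and obtain $\theta_1(H-w)^{-1}\equiv\Op(b)$. The function $g$ is a uniform limit of linear combinations of the functions $(\cdot-w)^{-1}$. Hence
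\[
\theta_1g(H)\equiv\theta_1\Op(g(H_0+V)).
\]

By \eqref{r0}, $g(H_0+V)$ vanishes if $|x|\leq5r_0$ and $\xi$ is large. So $(\nabla\theta)g(H)$ is compact, and it remains to show that $(1-\theta)g(H)$ is compact. We have $H^{\max}(1-\theta)g(H)\equiv(1-\theta)Hg(H)$. Therefore \eqref{r0} gives an inequality between essential norms:
\[
\|(1-\theta)g(H)\|_{\rm ess}\leq(2E_0)^{-1}\|(1-\theta)Hg(H)\|_{\rm ess}.
\]
After $j$ iterations the right hand side is at most $2^{-j}\sup|g|$.
\end{proof}

\section{Reduction to operators of order zero}\label{red}

We fix $\lambda\notin\cT$ and a bounded open interval $I\ni\lambda$ with $\overline I\cap\cT=\emptyset$. We use the objects of Section \ref{origin} for some $E_0$ with $\overline I\subset]-E_0,E_0[$.

\subsection{Model operators}

If $m_j=0$, we replace it by a small smooth function $m_j(\xi)\geq0$, positive at the point $q_j=0$ and supported near it. We mark the modified objects with a tilde. The modification is chosen so small that on its support all $\omega_\sigma$ and $\tilde\omega_\sigma$ stay outside $\overline I$. The Foldy-Wouthuysen matrices
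\[
\frac{\tilde E_j+\tilde m_j+(\alpha\cdot q_j)\beta}{(2\tilde E_j(\tilde E_j+\tilde m_j))^{1/2}}
\]
are classical symbols of order zero. Their tensor product restricts to an isometry $u_\sigma(\xi)$ from $\cK_\sigma:=\Ker(\beta-\sigma_1)\otimes\Ker(\beta-\sigma_2)$ onto $\Ran\tilde\Pi_\sigma(\xi)$.

Next we truncate the unbounded dispersion relations. Let $f$ be smooth, nondecreasing and constant near $\pm\infty$, with $f(E)=E$ for $|E|\leq E_0+\sup V+\sup|\tilde\omega_{+-}|+1$. On $L^2(\R^d,\cK_\sigma)$ we define
\begin{equation}\label{model}
h_\sigma:=f(\tilde\omega_\sigma)(D)+V+\Op(r_\sigma),\qquad r_\sigma:=\i u_\sigma^*\,\nabla V\cdot\nabla_\xi u_\sigma\in S^{-2,-1}.
\end{equation}
This is a self-adjoint element of $\Psi^{0,0}$ with a scalar principal symbol. Let $h:=\bigoplus_\sigma h_\sigma$. We introduce the identification $J:=\theta\,[j_\sigma(x,D)]_\sigma$ with values in $\cH$, where
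\[
j_\sigma:=u_\sigma-\sum_{\sigma'\neq\pm\sigma}\frac{\i\tilde\Pi_{\sigma'}\nabla V\cdot\nabla_\xi u_\sigma}{\tilde\omega_{\sigma'}-\tilde\omega_\sigma}.
\]
The denominators equal $\pm2\tilde E_1$ or $\pm2\tilde E_2$, so $j_\sigma-u_\sigma\in S^{-2,-2}$.

\begin{lemma}\label{ident}
Let $g\in C_{\rm c}^\infty(I)$. Then $Jg(h)$ maps into $\Dom H$, and
\[
(HJ-Jh)g(h)\in\Psi^{-2,-2},\qquad J^*Jg(h)\equiv g(h),\qquad Jg(h)J^*\equiv g(H).
\]
\end{lemma}
\begin{proof}
$J$ maps Schwartz functions into $\Dom H$. Modulo $S^{-3,-2}$, the symbol of $[V,u_\sigma(D)]$ is $\i\nabla V\cdot\nabla_\xi u_\sigma$. Its $\tilde\Pi_\sigma$ component is $u_\sigma r_\sigma$. Its $\tilde\Pi_{-\sigma}$ component vanishes, because a first derivative acts on only one tensor factor of $u_\sigma$. The other two components are cancelled by $(\tilde H_0-\tilde\omega_\sigma)(j_\sigma-u_\sigma)$. Thus
\[
(\tilde H_0(D)+V)j_\sigma(x,D)-j_\sigma(x,D)\big(\tilde\omega_\sigma(D)+V+\Op(r_\sigma)\big)\in\Psi^{-3,-2}.
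\]
The remaining terms of $HJ-Jh$ contain one of the factors $\nabla\theta$, $H_0-\tilde H_0$ and $\tilde\omega_\sigma-f(\tilde\omega_\sigma)$. On their supports, outside a compact subset of the phase space, $f(\tilde\omega_\sigma)+V$ stays away from $\supp g$. By (A3) these terms become smoothing after multiplication by $g(h)$. This proves the first relation on Schwartz functions, and then everywhere, since $H$ is closed.

The other two relations follow from Proposition \ref{gH} and (A3). Indeed, the principal symbols of their two sides agree outside a compact set.
\end{proof}

\subsection{Mourre estimate}

In this subsection $\sigma$ is fixed. We write $\omega:=f(\tilde\omega_\sigma)$ and $h_0:=\omega+V$. Choose $\epsilon_0>0$ and a nonnegative $\chi_I\in C_{\rm c}^\infty(I)$ equal to $1$ on $[\lambda-2\epsilon_0,\lambda+2\epsilon_0]$. Put
\[
\Sigma:=\{|h_0-\lambda|\leq\epsilon_0\},\qquad I_0:=\Big]\lambda-\frac{\epsilon_0}2,\lambda+\frac{\epsilon_0}2\Big[.
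\]

\begin{lemma}\label{mourre}
There exists a vector field $w(\xi)\in S^{0,1}$ such that $\{h_0,x\cdot w\}\geq\frac12$ on $\Sigma$, outside a compact set.
\end{lemma}
\begin{proof}
Take
\[
w:=\chi_I(\omega)\frac{\nabla\omega}{|\nabla\omega|^2}+M\vartheta\Big(\frac{|\xi|}\Lambda\Big)\xi.
\]
It belongs to $S^{0,1}$ by Lemma \ref{grad}. On $\Sigma$ we have $\chi_I(\omega)\geq1-V/\epsilon_0$, and outside a compact set also $|x|\geq r_0$. By \eqref{exp}, $\xi\cdot\nabla\omega=O(|\xi|^{-1})$. Therefore
\[
\{h_0,x\cdot w\}\geq1-\frac C{|x|}+\vartheta\Big(\frac{|\xi|}\Lambda\Big)\frac{M\kappa}{|x|}-\frac{CM}\Lambda-\frac{CM}{|x|}\one_{\{|\xi|\leq2\Lambda\}},
\]
with $C$ independent of $M$ and $\Lambda\geq1$. We take $M=C/\kappa$ and $\Lambda\geq4CM$. The right hand side is then at least $\frac12$ if $|\xi|>2\Lambda$ or if $|x|$ is large.
\end{proof}

Let $A_\sigma$ be the closure of $\Op(x\cdot w)$. It is self-adjoint, since it generates the flow of $w$ in momentum space. Put $A:=\bigoplus A_\sigma$. All iterated commutators of $h$ with $A$ belong to $\Psi^{0,0}$. By Lemma \ref{mourre}, (A2) and (A3),
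\begin{equation}\label{ME}
\one_{I_0}(h)\,\i[h,A]\,\one_{I_0}(h)\geq\tfrac12\one_{I_0}(h)+\text{compact}.
\end{equation}
Hence Appendix \ref{appM} applies. Let $I_1$ be $I_0$ with the finitely many eigenvalues of $h$ removed. We call a vector {\em regular} if it has the form $g(h)\varphi$, with $g\in C_{\rm c}^\infty(I_1)$ and $\varphi$ a Schwartz function. We write $\psi_t:=\e^{-\i th}\psi$. If $B\in\Psi^{-j,-j}$, then $B(A+\i)^j$ is bounded. So Appendix \ref{appM} gives
\begin{align}
&\|B\psi_t\|=O(|t|^{-j}),&&B\in\Psi^{-j,-j},\quad\psi\text{ regular},\label{decay}\\
&\int\|B\psi_t\|^2\D t<\infty,&&B\in\Psi^{-1,-1},\quad\psi\in\Ran\one_\Delta(h),\quad\overline\Delta\subset I_1.\label{smooth}
\end{align}

\subsection{Comparison of the two evolutions}

\begin{proposition}\label{enss}
The operators $W^\pm:=\slim_{t\to\pm\infty}\e^{\i tH}J\e^{-\i th}$ exist on $\Ran\one_{I_1}(h)$. They map this space unitarily onto $\one_{I_0}(H)\cH_{\rm p}^\perp$. Moreover, $H$ has finitely many eigenvalues near $\lambda$, counted with multiplicity.
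\end{proposition}
\begin{proof}
Existence follows from Cook's method, Lemma \ref{ident} and \eqref{decay}. The relation $J^*Jg(h)\equiv g(h)$ shows that $W^\pm$ are isometric. They intertwine $h$ with $H$.

Let $g\in C_{\rm c}^\infty(I_1)$ be real and let $P_\pm$ be the spectral projections of $A$ for $[0,\infty[$ and $]-\infty,0[$. The operator $(W^\pm-J)g(h)P_\pm$ is an integral of compact operators, whose norms are $O(t^{-2})$ by \eqref{HSS}. Hence it is compact, and
\[
g(H)\equiv W^+g(h)P_+J^*+W^-g(h)P_-J^*.
\]
Suppose that $\psi=g(H)\psi$ is orthogonal to $\cH_{\rm p}$ and to $\Ran W^+$. By Wiener's theorem there are $t_j\to\infty$ such that $\psi_j:=\e^{-\i t_jH}\psi$ tends weakly to zero. Then
\[
\|\psi\|^2=(\psi_j|g(H)\psi_j)=\big(P_-\e^{-\i t_jh}g(h)W^{-*}\psi\big|J^*\psi_j\big)+o(1).
\]
By \eqref{HSS}, $P_-\e^{-\i th}g(h)\to0$ strongly as $t\to\infty$. So $\psi=0$. This identifies $\Ran W^+$, and $W^-$ is treated in the same way.

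Finally, let $H\psi_j=\lambda_j\psi_j$ with orthonormal $\psi_j$ and $\lambda_j\to\lambda$. Take a real $g\in C_{\rm c}^\infty(I_0)$ equal to $1$ near $\lambda$. Put $B:=(HJ-Jh)g(h)$ and $\varphi_j:=g(h)J^*\psi_j$. Then $\|\varphi_j\|\to1$, $\varphi_j\to0$ weakly and $(h-\lambda_j)\varphi_j=-B^*\psi_j$. Approximating $A$ by $(\e^{\i\tau A}-1)/(\i\tau)$, we obtain
\[
|(\varphi_j|\i[h,A]\varphi_j)|\leq2\|\varphi_j\|\,\|AB^*\psi_j\|.
\]
This tends to zero, because $AB^*\in\Psi^{-1,-1}$ is compact. We have a contradiction with \eqref{ME}.
\end{proof}

\section{Escaping states}\label{esc}

From now on we work in one sector $\sigma$, and we write $h$ for $h_\sigma$. We keep the notation $\omega,h_0,\Sigma$. We fix an open interval $\Delta$ with $\overline\Delta\subset I_1$ and a vector $\psi\in\Ran\one_\Delta(h)$. The Heisenberg derivative is $\mathbf DB:=\partial_tB+\i[h,B]$.

On $\omega^{-1}(I)=\omega_\sigma^{-1}(I)$ we have $\omega=\omega_\sigma$. In this section $U_\rD(t)$ denotes the exponential in \eqref{UD}, acting on $\Ran\one_I(\omega(D))$.

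\begin{proposition}\label{dollard}
The limit $W_\rD:=\slim_{t\to\infty}\e^{\i th}U_\rD(t)$ exists. If $\psi\perp\Ran W_\rD$, then $f(D)\psi_t\to0$ for all $f\in C_{\rm c}^\infty(\R^d)$.
\end{proposition}
\begin{proof}
Let $N:=x-t\nabla\omega(D)$. First take a regular $\psi$ and $f\in C_{\rm c}^\infty(\omega^{-1}(I))$. We have $\mathbf Df(D)\in\Psi^{-2,-\infty}$ and $\mathbf D(Nf(D))\in\Psi^{-1,-\infty}+t\Psi^{-2,-\infty}$. By \eqref{decay}, $v_t:=f(D)\psi_t$ satisfies
\begin{equation}\label{vt}
\|Nv_t\|=O(\ln t),\qquad\|\langle x\rangle^{-j}v_t\|=O(t^{-j})\quad\text{for all }j.
\end{equation}
The same bounds hold for $v_t=U_\rD(t)v$ with $\hat v\in C_{\rm c}^\infty(\omega^{-1}(I))$, by direct computation and nonstationary phase.

Put $\ell:=t^{9/10}$ and $V_t(x):=\kappa\vartheta(|x|/\ell)/|x|$. By \eqref{vt}, $(V-V_t)v_t=O(t^{-2})$. We have
\[
\e^{\i tq\cdot\nabla\omega(D)}-\e^{\i q\cdot x}=-\i\int_0^1\e^{\i(1-\tau)q\cdot x}(q\cdot N)\e^{\i\tau tq\cdot\nabla\omega(D)}\D\tau.
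\]
Applied to $v_t$, this is $O(|q|\ln t+t|q|^2)$. By scaling, $\int|q|^j|\hat V_t(q)|\D q=C_j\ell^{-1-j}$. Integrating against $\hat V_t$, we get
\[
\Big(V-\frac\kappa{t|\nabla\omega(D)|}\Big)v_t=O(\ell^{-2}\ln t+t\ell^{-3}),
\]
which is integrable. Also $\Op(r_\sigma)v_t=O(t^{-2})$.

By Cook's method and density, both $W_\rD$ and $\lim U_\rD(t)^*f(D)\psi_t$ exist, the latter for every $\psi$. This limit equals $f(D)W_\rD^*\psi$. If instead $f$ vanishes near $\omega^{-1}(\overline\Delta)$, then $f(D)\one_\Delta(h)$ is compact, so $f(D)\psi_t\to0$. A general $f$ is a sum of functions of these two types.
\end{proof}

If $\sigma_1=\sigma_2$, then $\xi$ is bounded on $\Sigma$, so Proposition \ref{dollard} shows that $W_\rD$ is complete. The reflection $x\mapsto-x$ reduces the sector $(-,+)$ to $(+,-)$, with $\delta$ replaced by $-\delta$. Hence we assume below that $\sigma=(+,-)$.

We call a nonnegative $b\in S^{-1,-1}$ {\em integrable} if $\int_0^\infty|(\psi_t|\Op(b)\psi_t)|\D t<\infty$. We will use two rules, which follow from (A1)--(A3) and \eqref{smooth}.
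\begin{enumerate}
\item[(R1)] If $a\in S^{0,0}$ is real and scalar, $b\geq0$, $b'$ is integrable, and $\{h_0,a\}\geq b-b'$ on $\Sigma$, then $b$ is integrable.
\item[(R2)] Suppose that a bounded family of real symbols in $S^{-1,-1}$ is dominated in absolute value by one integrable symbol. Then their expectation values in $\psi_t$ are dominated by one integrable function of $t$.
\end{enumerate}
Note that $\langle x\rangle^{-2}\langle\xi\rangle^{-2}$ is integrable.

\begin{lemma}\label{far}
For large $R$ the symbol $\vartheta(|x|/R)^2|x|^{-3/2}\langle\xi\rangle^{-1}$ is integrable. If $\psi\perp\Ran W_\rD$, then $\vartheta(|x|/2R)\psi_t\to0$.
\end{lemma}
\begin{proof}
Let $c:=\hat x\cdot\nabla\omega/|\nabla\omega|$, $\rho(r):=\vartheta(r/R)^2(2-r^{-1/2})$ and $a:=\chi_I(\omega)\rho(|x|)c$. For large $R$ we have $\chi_I(\omega)=1$ near $\Sigma\cap\{|x|\geq R\}$. So on $\Sigma$
\[
\{h_0,a\}=|\nabla\omega|\Big(\rho'c^2+\frac\rho{|x|}(1-c^2)\Big)+O\big(\rho|x|^{-2}\langle\xi\rangle^{-1}\big).
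\]
Both $\rho'$ and $\rho/r$ are at least $\frac12\vartheta(r/R)^2r^{-3/2}$. The first claim follows from Lemma \ref{grad} and (R1).

For $\Lambda\geq1$ let $a_\Lambda:=\vartheta(|x|/2R)^2\vartheta(|\xi|/\Lambda)$. The brackets $\{h_0,a_\Lambda\}$ are bounded in $S^{-2,-1}$ and supported in $|x|\geq2R$. By (R2) and \eqref{smooth}, the derivative of $(\psi_t|\Op(a_\Lambda)\psi_t)$ is bounded by an integrable function $G(t)$ independent of $\Lambda$. If $\psi\perp\Ran W_\rD$, Proposition \ref{dollard} gives
\[
\limsup_{t\to\infty}\|\vartheta(|x|/2R)\psi_t\|^2\leq(\psi_{t_0}|\Op(a_\Lambda)\psi_{t_0})+\int_{t_0}^\infty G(t)\D t.
\]
We let $\Lambda\to\infty$ and then $t_0\to\infty$.
\end{proof}

\section{Confined states}

\subsection{Rescaled flow}

We describe the remaining states in the variables $x=(y,z)$ and $\zeta=\xi/t=(\eta,\zeta_d)$. On $\cM:=\{|x|>r_0,\ \zeta\neq0\}$ consider
\[
\cE:=\omega_\infty(\zeta)+\frac\kappa{|x|},\qquad\cX:=\nabla\omega_\infty(\zeta)\cdot\nabla_x+\Big(\frac{\kappa x}{|x|^3}-\zeta\Big)\cdot\nabla_\zeta.
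\]
The vector field $\cX$ describes the classical motion in the time $\ln t$. It satisfies $\cX\cE=0$. Its zeros form two curves
\[
\cF_\pm:=\Big\{y=\eta=0,\ \zeta_d=\frac{\kappa z}{|z|^3},\ \pm z>r_0\Big\},\qquad\cF:=\cF_+\cup\cF_-.
\]
On $\cF_\pm$ we have $\cE=\pm p+\kappa/|z|$.

Let $a\in C_{\rm c}^\infty(\cM)$. The family $t^2a(x,\xi/t)$ is bounded in $S^{0,2}$. Hence \eqref{exp}, \eqref{model} and (A1) give
\begin{equation}\label{heis}
\mathbf Da^t=t^{-1}(\cX a)^t+O(t^{-2})
\end{equation}
in the operator norm. The same holds if $a$, instead of vanishing for large $\zeta$, is homogeneous of degree zero there.

\begin{proposition}\label{trans}
If $a\in C_{\rm c}^\infty(\cM\backslash\cF)$, then $\int_1^\infty\|a^t\psi_t\|^2\frac{\D t}t<\infty$. If $a\in C_{\rm c}^\infty(\cM)$ vanishes on $\cF$, then $a^t\psi_t\to0$.
\end{proposition}
\begin{proof}
Let $x_\perp$ and $P_\perp$ be the components of $x$ and $P$ orthogonal to $\xi$. In the first two steps we leave out a factor $\vartheta(|\xi|)$ and errors in $S^{-2,-2}$.

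{\em Step 1.} On bounded sets of $x$ we have
\[
\{h_0,x\cdot\hat\xi\}=\frac{|\nabla V|\,|x_\perp|^2}{|x|\,|\xi|}.
\]
We apply (R1) to $(1-\vartheta(|x|/2R))\,x\cdot\hat\xi$ and control the region $|x|\geq2R$ by Lemma \ref{far}. It follows that $\chi(x)^2|x_\perp|^2/|\xi|$ is integrable for every $\chi\in C_{\rm c}^\infty(\{|x|>r_0\})$.

{\em Step 2.} Let $\chi(x,\hat\xi)\geq0$ have compact support in $\{|x|>r_0,\ P_\perp\neq0\}$. Then
\[
|\xi|\{h_0,\chi^2x_\perp\cdot P\}=\chi^2|P_\perp|^2+O(\chi|x_\perp|).
\]
By Step 1 and (R1), $\chi^2/|\xi|$ is integrable. The equations $x_\perp=P_\perp=0$ define the {\em axis} $\{y=\eta=0\}$. Thus $\chi(x,\hat\xi)^2/|\xi|$ is integrable whenever $\chi$ is compactly supported in $|x|>r_0$, away from the axis. By (R2), the first claim holds for $a$ supported away from the axis.

{\em Step 3.} Consider a point of the axis outside $\cF$. There $\cX|\zeta|\neq0$. In the region where $z$ and $\zeta_d$ have the same signs as at this point, put
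\[
b:=\chi_0(\cE)\,\chi_1(y,\eta/|\zeta|)\,\chi_2(|\zeta|),
\]
and put $b:=0$ elsewhere. Here $\chi_0,\chi_1\geq0$ have small supports and equal $1$ near the point. The function $\chi_2$ increases from $0$ to $1$ on a short interval, and $\chi_2'>0$ at the point. Then $\cX b$ is a sum of two terms. The term with $\chi_2'$ has compact support and constant sign, and it is nonzero at the point. The term with $\nabla\chi_1$ is supported away from the axis, so by Step 2 and (R2) its contribution to \eqref{heis} is integrable in $t$. Since $b^t$ is uniformly bounded, G\aa rding's inequality yields the first claim for $a$ supported near the point. A partition of unity gives it in general.

By \eqref{heis}, $\|a^t\psi_t\|^2$ is a Lipschitz function of $\ln t$. Hence it tends to zero if $\supp a\cap\cF=\emptyset$. The second claim follows by uniform approximation of $a$.
\end{proof}

\begin{corollary}\label{conc}
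Let $\psi\perp\Ran W_\rD$ and let $\chi\in C_{\rm c}^\infty(\cM)$ equal $1$ near the compact set $\cF\cap\cE^{-1}(\overline\Delta)$. Then $\psi_t-\chi^t\psi_t\to0$.
\end{corollary}
\begin{proof}
For regular vectors $\|\langle D\rangle^{-1}\langle x\rangle^{-1}\psi_t\|=O(t^{-1})$ by \eqref{decay}, and $\|D\psi_t\|=O(t)$ because $[h,D]$ is bounded. By density and Lemma \ref{far}, for every $\epsilon>0$ there is a symbol $a$, compactly supported in $\{\zeta\neq0\}$, with $\limsup\|\psi_t-a^t\psi_t\|\leq\epsilon$. By (A3), the parts of $a$ supported where $|x|<5r_0$ or $\cE\notin\overline\Delta$ do not contribute in the limit. It remains to apply Proposition \ref{trans}.
\end{proof}

\subsection{Localization near the zeros}

The next lemma gives a rate for the concentration on $\cF$. Its second case expresses a simple fact: a quantity which increases and tends to zero must be zero already.

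\begin{lemma}\label{loc}
Let $\rho_0\in\cF$ and $0<b<1$. Let $\gamma$ be a smooth real vector valued function with $\cX\gamma=M\gamma$ near $\rho_0$, where $M$ is a smooth matrix. Assume one of the following conditions.
\begin{enumerate}
\item[(i)] All eigenvalues of $M(\rho_0)$ have real part less than $-b$.
\item[(ii)] All eigenvalues of $M(\rho_0)$ have positive real part.
\end{enumerate}
Then for every $\chi\in C_{\rm c}^\infty(\cM)$ supported close enough to $\rho_0$ there exist vectors $v_t$ with
\[
v_t-\chi^t\psi_t\to0,\qquad t^b\gamma^tv_t\to0.
\]
Here $\gamma$ may be extended to any smooth function on $\R^{2d}$ with bounded derivatives.
\end{lemma}
\begin{proof}
We make a constant linear change of $\gamma$ and choose extensions such that $\gamma$ and $M-M(\rho_0)$ belong to $C_{\rm c}^\infty(\cM)$. We can arrange that, everywhere,
\[
\text{(i)}\quad\RE M\leq-b'-c,\qquad\text{respectively}\qquad\text{(ii)}\quad\RE M\geq c,
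\]
with some $b<b'<1$ and $c>0$. The function $r:=\cX\gamma-M\gamma$ vanishes near $\rho_0$.

Choose a real cutoff $\chi_*=\chi_0(\cE)\chi_1$, equal to $1$ near $\rho_0$, whose support is disjoint from $\supp r$. If $\supp\chi_0$ is small enough, then $\supp\cX\chi_*$ is disjoint from $\cF$. Put $X:=\chi_*^t$ and $\Gamma:=\gamma^t$. Since $M$ is invertible, $\gamma\chi_*$ vanishes on $\cF$. So Proposition \ref{trans} gives
\begin{equation}\label{GX}
\Gamma X\psi_t\to0.
\end{equation}

For $0<\ell\leq t^{b'}$ define
\[
\Phi:=(1+\ell^2\Gamma^*\Gamma)^{-1},\qquad v:=\Phi X\psi_t,\qquad F(t,\ell):=(X\psi_t|(1-\Phi)X\psi_t).
\]
$F$ is nondecreasing in $\ell$, and
\begin{equation}\label{Fv}
F=\|\ell\Gamma v\|^2+\|X\psi_t-v\|^2\leq\|\ell\Gamma X\psi_t\|^2.
\end{equation}
The operators $\Phi$, $\ell\Gamma\Phi$ and $\ell^2\Gamma\Phi\Gamma^*$ are contractions. Therefore the $j$-fold commutator of $\Phi$ with $a^t$, $a\in C_{\rm c}^\infty$, is $O((\ell/t)^j)$. Taking $a=1$ near $\supp\chi_*$ and $a=0$ near $\supp r$, we get $r^t\Phi X=O(t^{-\infty})$.

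Now let $\ell$ depend on $t$. We have
\[
\frac{\D F}{\D t}=(v|\mathbf D(\ell^2\Gamma^*\Gamma)v)+2\RE\big((\mathbf DX)\psi_t\big|(1-\Phi)X\psi_t\big).
\]
In the first term we insert $\mathbf D\Gamma=t^{-1}(M^t\Gamma+r^t)+O(t^{-2})$. For the second, take a real $a\in C_{\rm c}^\infty(\cM\backslash\cF)$ equal to $1$ near $\supp\cX\chi_*$. Then $\mathbf DX=t^{-1}a^t(\cX\chi_*)^ta^t+O(t^{-2})$, and we commute one factor $a^t$ through $(1-\Phi)X$. The result is
\begin{equation}\label{dF}
\Big|\frac{\D F}{\D t}-\frac2t\RE\Big(\ell\Gamma v\Big|\Big(M^t+\frac{t\ell'}\ell\Big)\ell\Gamma v\Big)\Big|\leq G(t):=C\big(t^{-1}\|a^t\psi_t\|^2+t^{b'-2}\big).
\end{equation}
The function $G$ does not depend on $\ell$, and it is integrable by Proposition \ref{trans}.

In case (i), take a large $t_0$ and $\ell=(t/t_0)^{b'}$ for $t\geq t_0$. By G\aa rding's inequality, \eqref{dF} gives $\frac{\D F}{\D t}\leq G$. Since $t^b\leq\ell$ for large $t$,
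\[
\limsup_{t\to\infty}F(t,t^b)\leq F(t_0,1)+\int_{t_0}^\infty G.
\]
By \eqref{GX} and \eqref{Fv}, the right hand side tends to zero as $t_0\to\infty$.

In case (ii), take the constant $\ell=t_0^b$ for $t\geq t_0$. Then $\frac{\D F}{\D t}\geq-G$, while $F(t,\ell)\to0$ by \eqref{GX}. Hence $F(t_0,t_0^b)\leq\int_{t_0}^\infty G$.

In both cases $F(t,t^b)\to0$. If $\chi$ is supported in the interior of $\{\chi_*=1\}$, we put $v_t:=\chi^tv$ with $\ell=t^b$ and use \eqref{Fv}. For any admissible extension of $\gamma$ we have $\gamma^t\chi^t=\chi^t\Gamma+O(t^{-1})$, which completes the proof.
\end{proof}

\subsection{The unstable branch}

\begin{proposition}\label{saddle}
Let $\rho_0\in\cF_-$. If $\chi$ is supported close enough to $\rho_0$, then $\chi^t\psi_t\to0$.
\end{proposition}
\begin{proof}
The linearization of $\cX$ at $\rho_0$ splits into two parts. The longitudinal part has the eigenvalue $0$, which corresponds to $\cE$, and the eigenvalue $-1$. The transversal part is
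\[
\dot y=\mu\eta,\qquad\dot\eta=\frac\kappa{|z|^3}y-\eta.
\]
Its eigenvalues solve $\tau(\tau+1)=k$, so $\tau_+>0$ and $\tau_-<-1$. Hence the zeros near $\rho_0$ are hyperbolic within their level sets of $\cE$.

By the stable manifold theorem with a parameter, there are smooth coordinates $(\cE,\gamma_+,\gamma_-)$ such that $\{\gamma_+=0\}$ is the union of the local stable manifolds and $\{\gamma_-=0\}$ is the union of the unstable ones. These sets are invariant, so $\cX\gamma_\pm=M_\pm\gamma_\pm$. The matrix $M_+(\rho_0)$ has the eigenvalue $\tau_+$, and $M_-(\rho_0)$ has the eigenvalues $\tau_-$ and $-1$. We may assume that the first components $f_\pm$ of $\gamma_\pm$ have the linear parts $y_1+\tau_\pm|z|^3\eta_1/\kappa$. Then $\{f_+,f_-\}(\rho_0)\neq0$.

We apply Lemma \ref{loc} with $b=\frac12$ to $\gamma_+$ and $\gamma_-$, extended with compact supports. Let $B_\pm:=t^{1/2}f_\pm^t$. We obtain vectors $v_t^\pm$ with $v_t^\pm-\chi^t\psi_t\to0$ and $B_\pm v_t^\pm\to0$. Put $v_t:=(1+\i B_-)^{-1}v_t^+$. Then $v_t-\chi^t\psi_t\to0$ and $B_-v_t\to0$. Moreover, $B_+v_t$ is bounded, because
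\[
\i[B_+,B_-]=\{f_+,f_-\}^t+O(t^{-1})
\]
is bounded. Thus $|(v_t|[B_+,B_-]v_t)|\leq2\|B_+v_t\|\|B_-v_t\|\to0$. The bracket has a fixed sign and does not vanish near $\supp\chi$. Hence $\chi^t\psi_t\to0$.
\end{proof}

\section{The runaway channel}\label{run}

Until Subsection \ref{end}, $U_\rr(t)$ denotes the operator \eqref{Ur} acting on functions with values in $\cK_{+-}$, supported in $z>r_0$. We use the norms $\|\varphi\|_N:=\sum_{|i|+|j|\leq N}\|y^i\partial_x^j\varphi\|$.

\subsection{Existence}

\begin{lemma}\label{cook}
Let $Z\subset]r_0,\infty[$ be a compact interval without exceptional points. There exist $N$, $C$ and $\epsilon>0$ such that, for $\varphi$ supported in $\{z\in Z\}$ and $t\geq2$,
\[
\|(\i\partial_t-h)U_\rr(t)\varphi\|\leq Ct^{-1-\epsilon}\|\varphi\|_N.
\]
\end{lemma}
\begin{proof}
Write $U_\rr(t)\varphi=\e^{\i ts}a$. On $Z$, the operator $L$ is zero or a harmonic oscillator depending smoothly on $z$. Hence for any $i,j,l$ there is $N$ with
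\begin{equation}\label{amp}
\|t^{(|i|-|j|)\nu}y^i\partial_y^j\partial_z^la\|\leq C(\ln t)^N\|\varphi\|_N.
\end{equation}
Differentiation of \eqref{Ur} gives
\begin{equation}\label{dta}
\i\partial_ta=\Big(-\frac\nu{2t}(y\cdot D_y+D_y\cdot y)+\frac{\delta z^2}{\kappa t}-\one_{\{k>\frac14\}}\Big(\frac\mu{2t^2}|D_y|^2+\frac{k-\frac14}{2\mu}|y|^2\Big)\Big)a.
\end{equation}
By \eqref{amp}, a cutoff of $a$ to a fixed small neighborhood of $y=0$ produces errors $O(t^{-2}\|\varphi\|_N)$, for $N$ large. So we may assume that $a$ is supported in a fixed compact set on which $\nabla s\neq0$.

On compact subsets of $\cM$, the semiclassical symbol of $h$ is $\cE+t^{-1}\cE'+O(t^{-2})$, where
\[
\cE':=\frac\delta{|\zeta|}+\i u_\infty^*\nabla V\cdot\nabla_\zeta u_\infty.
\]
Here $u_\infty$ is the leading part of $u_{+-}$. It is homogeneous of degree zero, so the last term vanishes if $x$ is parallel to $\zeta$. We apply (A4) and Taylor's formula at $\zeta=\nabla s$. With $v:=\nabla\omega_\infty(\nabla s)$ and $\varrho$ from \eqref{HJ}, we obtain
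\begin{align*}
\e^{-\i ts}(h+s)\e^{\i ts}a={}&\Big(\varrho+\frac{v\cdot D+D\cdot v}{2t}+\frac1{2t^2}\sum_{i,j}(\partial_i\partial_j\omega_\infty)(\nabla s)D_iD_j+\frac{\cE'(x,\nabla s)}t\Big)a\\
&+O\big(t^{-2}\|a\|_{H^1}+t^{-3}\|a\|_{H^3}\big).
\end{align*}
Since $\nu\leq\frac12$, the remainder is $O(t^{-3/2}(\ln t)^N\|\varphi\|_N)$. The coefficients satisfy
\begin{gather*}
v=\big(-\nu y+O(|y|^3),\,O(|y|^2)\big),\qquad\cE'(x,\nabla s)=\frac{\delta z^2}\kappa+O(|y|),\\
\omega_\infty''(\nabla s)=\mathrm{diag}(-\mu,\dots,-\mu,0)+O(|y|).
\end{gather*}
By \eqref{HJ}, the leading terms reproduce \eqref{dta}. The difference consists of terms of the types
\[
y^n,\qquad\frac yt,\qquad\frac{y^3D_y}t,\qquad\frac{y^2D_z}t,\qquad\frac{yD_y^2}{t^2},\qquad\frac{D_xD_z}{t^2},
\]
with bounded coefficients, and also $t^{-2}D_y^2$ if $k<\frac14$. By \eqref{amp}, up to logarithms each factor $y$ counts as $t^{-\nu}$, each $D_y$ as $t^\nu$ and each $D_z$ as $1$. We have $n\nu>1$ on $Z$, and $\nu<\frac12$ if $k<\frac14$. Hence all these terms are $O(t^{-1-\epsilon}\|\varphi\|_N)$.
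\end{proof}

By Cook's method, $W_\rr:=\slim_{t\to\infty}\e^{\i th}U_\rr(t)$ exists. For $\varphi$ as in the lemma,
\begin{equation}\label{rate}
\|W_\rr\varphi-\e^{\i th}U_\rr(t)\varphi\|\leq Ct^{-\epsilon}\|\varphi\|_N.
\end{equation}

\subsection{Completeness}

\begin{proposition}\label{sink}
Let $\psi\perp\Ran W_\rr$, and let $\rho_0\in\cF_+$ have a nonexceptional coordinate $z=z_0$. If $\chi$ is supported close enough to $\rho_0$, then $(\psi_t|\chi^t\psi_t)\to0$.
\end{proposition}
\begin{proof}
Fix an interval $Z$ around $z_0$ and $N,\epsilon$ as in Lemma \ref{cook}. Let $\nu_0:=\nu(z_0)$. Let $s_*\in C_{\rm c}^\infty(\R^d)$ be real and equal to $s$ near $\{0\}\times Z$. Put $\gamma=(\gamma',\gamma_d):=\zeta-\nabla s_*$. Near $\rho_0$ the functions $z,y,\gamma$ are coordinates. Differentiating the definition of $\varrho$, we find there
\[
\cX\gamma=-\gamma-\nabla\varrho-s''\big(\nabla\omega_\infty(\nabla s+\gamma)-\nabla\omega_\infty(\nabla s)\big).
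\]
Let $O(\dots)$ denote a combination of the indicated monomials with smooth coefficients. Then
\begin{equation}\label{lin}
\begin{aligned}
\cX y&=-\nu y-\mu\gamma'+O(y^2,y\gamma,\gamma^2),\\
\cX\gamma'&=-(1-\nu)\gamma'+\mu^{-1}(k-\tfrac14)_+\,y+O(y\gamma,\gamma^2,y^{n-1}),\\
\cX\gamma_d&=-\gamma_d+\one_{\{k>\frac14\}}O(y^2)+O(y\gamma,\gamma^2,y^n).
\end{aligned}
\end{equation}

We give $y,\gamma',\gamma_d$ the weights $\nu_0,1-\nu_0,1$. By \eqref{lin}, $\cX$ does not lower weights. For $w\in\{\nu_0,1-\nu_0,1\}$, let $m$ be the vector of all monomials in $y,\gamma$ with weight in $[w,w+1]$. A monomial of larger weight is a component of $m$ times a function vanishing at $\rho_0$. So the Leibniz rule gives $\cX m=Mm$, and $M(\rho_0)$ is block triangular if we order monomials by their weight and then by their degree in $\gamma_d$.

The diagonal blocks are induced by the linear terms of \eqref{lin} that preserve the weight. If $k<\frac14$, these terms are diagonal, with the eigenvalues $-\nu_0$, $-(1-\nu_0)$ and $-1$. If $k>\frac14$, the eigenvalues are $-\frac12\pm\i\sqrt{k-\frac14}$ on $(y,\gamma')$ and $-1$ on $\gamma_d$. In both cases the real part of each eigenvalue of a block is minus its weight. Hence Lemma \ref{loc}(i) applies to $m$, with $b=w-\epsilon'$ for any small $\epsilon'>0$.

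Note that $\gamma^t=\e^{\i ts_*}t^{-1}D\e^{-\i ts_*}$. Let $B_t$ be a component of one of the operators
\[
t^{\nu_0-\epsilon'}y,\qquad t^{-\nu_0-\epsilon'}D_y,\qquad t^{-\epsilon'}D_z.
\]
We have shown that $\e^{-\i ts_*}\chi^t\psi_t$ is asymptotic to vectors on which $B_t$ tends to zero, provided that $\supp\chi$ is small. Let $f:=1-\vartheta(|\cdot|)$. Let $\chi_1(z)$ be supported in $Z\cap\{|\nu-\nu_0|\leq\epsilon'\}$ and equal to $1$ near $\supp\chi$. Then
\[
v_t:=\e^{\i ts}\chi_1(z)f(t^{\nu_0-\epsilon'}y)f(t^{-\nu_0-\epsilon'}D_y)f(t^{-\epsilon'}D_z)\,\e^{-\i ts_*}\chi^t\psi_t
\]
satisfies $v_t-\chi^t\psi_t\to0$.

Put $\varphi_t:=U_\rr(t)^*v_t$. After we remove the phase and rescale $y$ by $t^\nu$, each factor $y$ or $\partial_y$ costs at most $Ct^{2\epsilon'}$, and each $\partial_z$ costs at most $Ct^{4\epsilon'}\ln t$. The remaining factors of $U_\rr(t)^*$ cost powers of $\ln t$ and a fixed increase of the index of the norm. Therefore
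\[
\|\varphi_t\|_N\leq Ct^{N'\epsilon'},
\]
where $N'$ depends only on $N$. We choose $\epsilon'<\epsilon/N'$. By \eqref{rate}, $W_\rr\varphi_t-\e^{\i th}v_t\to0$. Hence
\[
(\psi_t|\chi^t\psi_t)=(\psi|W_\rr\varphi_t)+o(1)=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
The intervals $I_0$ associated with all $\lambda\notin\cT$ cover $\R\backslash\cT$. The spectrum of the model operator in $I_1$ is absolutely continuous. Hence part 1 follows from Proposition \ref{enss}.

Consider asymptotic states whose energy, that is $\omega_\sigma(D)$ or $p+\kappa/|z|$, lies in $I_1$. On the Dollard evolution of the sector $\sigma$, the operator $J$ acts asymptotically as $u_\sigma(D)$. On the runaway evolution of the sector $(+,-)$, the quantity $D/t$ concentrates on the positive $d$-th axis, and $\theta=1$ by \eqref{r0}. So there $J$ acts asymptotically as the constant isometry $u_\infty(0,\dots,0,1)$, whose range is $\cV$. The sector $(-,+)$ gives the half-space $z<0$ and the same space $\cV$. Up to these identifications, the chain rule yields $\Omega_\rD^+=W^+W_\rD$ and $\Omega_\rr^+=W^+W_\rr$ on such states. As $\lambda$ varies, they span dense subspaces of $\cH$ and $\cH_\rr$. So the wave operators exist, and they are isometric. For fixed $\tau$ we have, strongly as $t\to\infty$,
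\[
U_\rD(t)^*U_\rD(t+\tau)\to\e^{-\i\tau H_0(D)},\qquad U_\rr(t)^*U_\rr(t+\tau)\to\e^{-\i\tau(p+\kappa/|z|)}.
\]
This gives the intertwining relations, also for $W_\rD$ and $W_\rr$. Part 2 is proven.

The ranges of $\Omega_\rD^+$ and $\Omega_\rr^+$ lie in the absolutely continuous subspace. They are orthogonal, because $U_\rD(t)v$ leaves every bounded set and $U_\rr(t)\varphi$ stays localized in $x$. By Proposition \ref{enss}, it remains to prove completeness for each $h_\sigma$ on $I_1$. As explained after Proposition \ref{dollard}, we may assume that $\sigma=(+,-)$.

The orthogonal complement of $\Ran W_\rD+\Ran W_\rr$ reduces $h$. Only finitely many energies in $I$ have the form $p+\kappa/z$ with $z$ exceptional. So it suffices to consider a vector $\psi\in\Ran\one_\Delta(h)$ in this complement, where $\overline\Delta\subset I_1$ contains none of them. Choose finitely many cutoffs $\chi_j$, each satisfying the assumptions of Proposition \ref{saddle} or \ref{sink}, whose sum is $1$ near $\cF\cap\cE^{-1}(\overline\Delta)$. By Corollary \ref{conc},
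\[
\|\psi\|^2=\lim_{t\to\infty}\sum_j(\psi_t|\chi_j^t\psi_t)=0.\qedhere
\]
\end{proof}

\begin{question}
By Theorem \ref{main}, the scattering operator on $\cH\oplus\cH_\rr$, with the blocks $\Omega_a^{+*}\Omega_b^-$ for $a,b\in\{\rD,\rr\}$, is unitary. The block $\Omega_\rr^{+*}\Omega_\rD^-$ describes the production of runaways in ordinary collisions. Our proof gives no lower bound on it. How does it behave for small $\kappa$?
\end{question}

\appendix

\section{Pseudodifferential calculus}\label{pdo}

A scalar or matrix valued function $a$ belongs to $S^{k,l}$ if $|\partial_x^i\partial_\xi^ja|\leq C_{ij}\langle x\rangle^{k-|i|}\langle\xi\rangle^{l-|j|}$ for all multiindices. We put $\Psi^{k,l}:=\Op(S^{k,l})$. The following facts are standard, see \cite[Ch.~18]{Ho} and \cite[Ch.~7, 8]{DS}. All estimates are uniform on bounded sets of symbols.

\begin{enumerate}
\item[(A1)] Each successive term in the composition formula, and in the change of quantization, gains the order $(-1,-1)$. Operators in $\Psi^{0,0}$ are bounded, with $\|\Op(a)\|_{\rm ess}\leq\sup|a|$. Operators in $\Psi^{-1,-1}$ are compact.
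\item[(A2)] (Sharp G\aa rding inequality.) If $0\leq a\in S^{k,l}$, then $\Op(a)\geq B$ for a symmetric $B\in\Psi^{k-1,l-1}$.
\item[(A3)] Let $h\in\Op(h_0)+\Psi^{-1,-1}$ be self-adjoint, with a real scalar $h_0\in S^{0,0}$, and let $g\in C_{\rm c}^\infty(\R)$. Then $g(h)\in\Op(g(h_0))+\Psi^{-1,-1}$. Suppose that on $\supp a$, outside a compact set, $h_0$ keeps a positive distance from $\supp g$. Then $\Op(a)g(h)\in\Psi^{-\infty,-\infty}$.
\item[(A4)] For scalar $a,b\in C_{\rm c}^\infty(\R^{2d})$ we have, in the operator norm,
\[
a^tb^t=(ab)^t+O(t^{-1}),\qquad\i[a^t,b^t]=t^{-1}\{a,b\}^t+O(t^{-2}),\qquad\limsup\|a^t\|\leq\sup|a|.
\]
Commutators of order $j$ are $O(t^{-j})$, and $a^tb^t=O(t^{-\infty})$ if the supports are disjoint. If $a\geq0$ is a scalar or a matrix, constant outside a compact set, then $a^t\geq-C/t$. If $a$ vanishes to order $j$ at $\zeta=0$, then $\|a^tu\|\leq Ct^{-j}\|u\|_{H^j}$. For real $s\in C_{\rm c}^\infty(\R^d)$,
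\[
\e^{-\i ts}a^t\e^{\i ts}=\big(a(x,\zeta+\nabla s)\big)^t+O(t^{-2}).
\]
\end{enumerate}

\section{Mourre theory}\label{appM}

Let $h$ be bounded and self-adjoint, let $A$ be self-adjoint, and suppose that all iterated commutators of $h$ with $A$ are bounded. Assume \eqref{ME}. Then $h$ has finitely many eigenvalues in $I_0$. On their complement $I_1$ its spectrum is absolutely continuous, and
\[
\int\|\langle A\rangle^{-1}\e^{-\i th}\one_\Delta(h)\psi\|^2\D t\leq C\|\psi\|^2\qquad\text{if }\overline\Delta\subset I_1,
\]
see \cite{Mo,PSS}. Near each point of $I_1$, the inequality \eqref{ME} holds with the constant $\frac14$ and without the compact term. Hence \cite[Theorem 1.1]{HSS}, applied to $(\pm h,\pm A)$, gives
\begin{equation}\label{HSS}
\big\|\one_{]-\infty,a+t/8]}(\pm A)\,\e^{\mp\i th}g(h)\,\one_{[a,\infty[}(\pm A)\big\|\leq C_jt^{-j},\qquad t\geq1,
\end{equation}
for $g\in C_{\rm c}^\infty(I_1)$ and all $j$, uniformly in $a\in\R$. Taking $a=-t/16$ we obtain
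\[
\|\langle A\rangle^{-j}\e^{-\i th}g(h)\langle A\rangle^{-j}\|\leq C_j\langle t\rangle^{-j}.
\]

\end{document}
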